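\documentclass[11pt]{amsart}

\usepackage{amsthm, amsfonts, amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\rr}{\ensuremath{\mathbb{R}}}
\newcommand{\dfn}[1]{{\textbf{#1}}}
\newcommand{\leg}{\ensuremath{\Lambda}}
\newcommand{\hw}{\widehat{w}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}

\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\numberwithin{equation}{section}

\begin{document}

\title{Sparse Negative Crossings and Lagrangian Fillability}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hayden and Sabloff proved that every positive link has a Legendrian representative with an exact embedded Lagrangian filling. We extend their theorem to diagrams with arbitrarily many negative crossings, under an inequality on the cycles of the Seifert graph. It suffices, for example, that fewer than a quarter of the crossings on each cycle be negative, or that the canonical Seifert surface be quasi-positive with a single negative twist region. Our fillings have vanishing Maslov class, which strengthens the theorem even for positive links. We also show that a quasi-positive canonical surface does not by itself guarantee a filling, even if at most a third of the crossings on each cycle are negative.
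\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A \dfn{filling} of a Legendrian link $\leg$ in the standard contact $\rr^3$ is an exact, oriented, embedded Lagrangian surface in the symplectization $\rr\times\rr^3$ whose only end is a positive half-cylinder over $\leg$. A filling of a knot realizes its slice genus and certifies that its Thurston-Bennequin number is maximal \cite{chantraine}. A smooth oriented link is \dfn{fillable} if one of its Legendrian representatives has a filling. Hayden and Sabloff \cite{hs} proved that positive links are fillable, and found a strongly quasi-positive knot that is not. This leads to the question:
\begin{quote}
\emph{How many negative crossings, and in what arrangement, can a diagram have and still guarantee a filling?}
\end{quote}

For alternating knots \cite{cns} and for closures of $3$-braids \cite{hughes-ma}, fillability has been characterized. For general diagrams, Tagami \cite{tagami} allowed one negative crossing, provided that some positive crossing joins the same two Seifert circles. We will allow any number of negative crossings.

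To state the condition, recall that the \dfn{Seifert graph} of a diagram has a vertex for each Seifert circle and a signed edge for each crossing. A \dfn{cycle} is an embedded closed path, possibly of length two. Write $n_+(C)$ and $n_-(C)$ for the numbers of positive and negative edges on a cycle $C$. Feller, Lewark, and Lobb \cite{fll} showed that the canonical Seifert surface is quasi-positive exactly when
\begin{equation}\label{eq:fll}
n_+(C)>n_-(C)\qquad\text{for every cycle } C.
\end{equation}
A \dfn{negative twist region} is a maximal path of negative edges whose interior vertices have valence two. It may consist of a single edge. When \eqref{eq:fll} holds, these regions partition the negative edges. Our main result says that a link is fillable if \eqref{eq:fll} has enough room for one more negative full twist in all of these regions but one.

\begin{thm}\label{thm:main}
Let $D$ be an oriented link diagram with $c$ crossings and $s$ Seifert circles. Declare at most one negative twist region to be \dfn{free}, and let $t(C)$ be the number of other negative twist regions on the cycle $C$. Suppose that
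\begin{equation}\label{eq:main}
n_+(C)>n_-(C)+2t(C)\qquad\text{for every cycle } C.
\end{equation}
Then the link of $D$ has a Legendrian representative with a decomposable filling. The filling has Euler characteristic $s-c$ and vanishing Maslov class.
\end{thm}

Positive diagrams satisfy \eqref{eq:main}. Even for them, the statement about the Maslov class goes beyond \cite{hs}, where the construction starts from a ruling that is only required to be $2$-graded. Two further special cases are immediate, the first because $t(C)\le n_-(C)$.

\begin{cor}\label{cor:main}
The link of a diagram $D$ is fillable in each of the following cases:
\begin{enumerate}
\item on every cycle of the Seifert graph, fewer than a quarter of the edges are negative; or
\item the canonical Seifert surface of $D$ is quasi-positive, and the negative crossings form a single negative twist region, of any length.
\end{enumerate}
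\end{cor}

For a region of length one, (2) covers exactly the diagrams with one negative crossing that Tagami's hypothesis excludes.

One would like to drop the term $2t(C)$ altogether, so that every quasi-positive canonical surface would give a filling. This is impossible:

\begin{thm}\label{thm:bad}
There is a non-fillable link with a diagram that has three negative crossings and a quasi-positive canonical Seifert surface. At most a third of the edges on each cycle of its Seifert graph are negative.
\end{thm}

The example shows that Theorem~\ref{thm:main} fails if three regions are declared free, or if the coefficient $2$ in \eqref{eq:main} is replaced by any number less than $1$. We have not determined the best coefficient, nor whether two regions can be free. We also cannot answer the following:

\begin{ques}
Suppose that $n_+(C)\ge n_-(C)+4$ for every cycle $C$ that contains a negative edge. Must the link be fillable?
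\end{ques}

Section~\ref{sec:background} collects background. In Section~\ref{sec:networks}, we introduce a class of fronts that are always fillable and show that it is closed under several operations on Seifert surfaces. In Section~\ref{sec:fillable}, we prove Theorem~\ref{thm:main} by showing that these operations reach every diagram satisfying \eqref{eq:main}. Section~\ref{sec:examples} contains examples and the proof of Theorem~\ref{thm:bad}.

\section{Background}
\label{sec:background}

We use fronts, Legendrian Reidemeister moves, and the classical invariants without comment; see \cite{etnyre}. Fronts lie in the $xz$-plane, and at a crossing the strand of lesser slope is in front.

\subsection{Surfaces from Plane Graphs}
\label{ssec:graphs}

Let $S^2\subset S^3$ be the $xz$-plane together with the point at infinity. A \dfn{twisted graph} is a connected loopless graph $G\subset S^2$ whose edges are of two kinds. A \dfn{plain} edge $e$ has weight $w(e)=1$, and a \dfn{long} edge may have any integer weight $w(e)$. Every cycle is required to have even total weight.

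The surface $S(G)\subset S^3$ has a disk in $S^2$ for each vertex and a band with $|w(e)|$ half twists for each edge $e$. It is orientable by the parity condition. The bands are twisted so that the crossings of the oriented boundary along $e$ have the sign of $w(e)$. A \dfn{cocore} of a band is an arc running across it.

Let $Q=[0,1]^2$. A \dfn{boxed graph} is a twisted graph with a \dfn{root} vertex $v$ whose disk is the closure of $S^2\setminus Q$. We require the bands at $v$ to be attached to the horizontal sides of $Q$, at points with distinct $x$-coordinates. These points are the \dfn{feet}.

The following facts are needed only for Corollary~\ref{cor:main}(2) and for the examples.

\begin{thm}[{\cite[Theorem B]{fll}, \cite{rudolph}}]\label{thm:qp}
A canonical Seifert surface is quasi-positive if and only if \eqref{eq:fll} holds. A quasi-positive Seifert surface has maximal Euler characteristic among the smooth oriented surfaces in $B^4$ that have the same oriented boundary and no closed components.
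\end{thm}

\subsection{Lagrangian Handles and Maslov Potentials}
\label{ssec:handles}

An \dfn{eye} is a front with two cusps and no self-crossings. We build fillings from the top down, using the following tool.

\begin{thm}[\cite{bst, chantraine, rizell, ehk}]\label{thm:construct}
Suppose that the front of $\leg_-$ is obtained from that of $\leg_+$ by one of the moves below. Then there is an exact, oriented, embedded Lagrangian cobordism from $\leg_-$ to $\leg_+$.
\begin{description}
\item[Isotopy] Perform a Legendrian isotopy.
\item[$\boldsymbol{0}$-Handle] Erase an eye that bounds a disk disjoint from the rest of the front.
\item[$\boldsymbol{1}$-Handle] \dfn{Pinch} two vertically adjacent, oppositely oriented strands, replacing them by a pair of cusps $\succ\;\prec$.
\end{description}
\end{thm}

A filling built from these cobordisms is \dfn{decomposable}. Its Euler characteristic is the number of $0$-handles minus the number of $1$-handles.

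A \dfn{Maslov potential} assigns an integer to each strand of a front, so that the upper strand at each cusp has value one greater than the lower strand. Its parity orients the front. Suppose that all fronts in the construction of a decomposable filling carry Maslov potentials, and that these agree across each move. The potentials then assemble into a Maslov potential for the filling, so its Maslov class vanishes; compare \cite{ehk}.

\section{Networks}
\label{sec:networks}

Our fronts come from a variant of Ng's Mondrian diagrams \cite{ng}, which K\'alm\'an \cite{kalman} adapted to nested circles. The difference is that we let the horizontal pieces bend and cross one another.

\subsection{Networks and Their Fillings}

A \dfn{bar} is the graph of a smooth function $z=f(x)$ over a compact interval. A \dfn{network} $N$ consists of:
\begin{enumerate}
\item finitely many bars in general position;
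\item finitely many \dfn{rungs}, which are vertical segments that join two bars and meet the bars only at their endpoints; and
\item an integer $\mu(X)$ for each bar $X$, such that $\mu$ increases by one from the bottom to the top of each rung.
\end{enumerate}
We always perturb so that rungs, crossings, and ends of bars have distinct $x$-coordinates. A \dfn{boxed network} is defined in the same way inside $Q$, except that a rung may also end on the bottom or the top side of $Q$. These sides are given the values $\mu=-1$ and $\mu=1$, respectively. In particular, every rung has at least one end on a bar.

To obtain a front, thicken each bar $X$ to a thin eye. Then replace each rung by a single crossing between the two strands that it joins. Giving the lower and upper strands of the eye of $X$ the values $\mu(X)$ and $\mu(X)+1$ defines a Maslov potential. The two strands at a rung have the same potential, so the crossing there is positive.

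The front bounds an embedded oriented surface $F(N)$. It consists of a \dfn{strip} filling each eye and a half-twisted band for each rung. Where two bars cross, the strip of lesser slope passes in front of the other. For a boxed network, we also include the disk $S^2\setminus Q$ in $F(N)$.

A boxed network may be \dfn{inserted} into the eye of a bar $X$, as follows. Identify $Q$ with the part of the eye between two vertical lines near its cusps, preserving vertical lines and the upward direction. Draw the front of the boxed network there, and add $\mu(X)$ to its labels. Other strands pass through the eye of $X$, or are attached to it, only over short intervals of $x$. We arrange that over these intervals the inserted bars run parallel to the strands of the eye and carry no rungs. A strand that passes in front of the strip of $X$ then passes in front of everything inserted, and likewise for a strand that passes behind. Thus the link changes only in a thin neighborhood of the strip. The Maslov potential extends over the new strands.

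A \dfn{nested network} is the result of starting with a network and making finitely many insertions, at most one in each eye. Eyes created by one insertion may receive later ones.

\begin{lem}\label{lem:fill}
The front of a nested network with $b$ bars and $\rho$ rungs has a decomposable filling with Euler characteristic $b-\rho$ and vanishing Maslov class.
\end{lem}

\begin{proof}
We remove the networks in the reverse of the order in which they were drawn. When a network is removed, therefore, its eyes contain no inserted networks.

Rungs are removed by the move that Hayden and Sabloff use in \cite{hs}. Given a rung, choose a bar at one of its ends. Near the rung, no strand runs between the two sides of the eye of this bar, so we may pinch the eye just to the left and just to the right of the rung. The small piece between the pinches, together with the crossing, is a Reidemeister I loop on the strand at the other end of the rung. Undo this loop. We have used two $1$-handles to delete the rung and to cut one bar in two.

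Once all of its rungs are gone, each eye of the network can be shrunk along its bar by Reidemeister II moves and then erased by a $0$-handle. All of these moves respect the Maslov potential. In total, we use $b+\rho$ handles of index $0$ and $2\rho$ handles of index $1$.
\end{proof}

\subsection{Curls and Cuts}

Two modifications of a network, boxed or not, appear in Figure~\ref{fig:moves}. By the cocore of a rung we mean a cocore of its band.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.9]
\draw[thick] (0,0)--(3,0);
\draw[thick] (0.7,1.2)--(3.1,1.2);
\draw[thick] (0.8,0.6)--(1.3,0.6) to[out=0,in=180] (2.3,-0.6)--(3.1,-0.6) to[out=0,in=180] (4,0)--(4.5,0);
\draw[dashed] (1.1,0.6)--(1.1,1.2);
\draw[dashed] (2.7,0)--(2.7,1.2);
\node[below] at (0.3,0) {\small $X_1$};
\node[above] at (1.9,1.2) {\small $Y$};
\node[above] at (4.2,0) {\small $X_2$};
\begin{scope}[xshift=5.4cm]
\draw[thick] (0,0)--(3.2,0);
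\draw[thick] (0.9,0.25)--(2.3,0.25);
\draw[dashed] (0.4,0)--(0.4,1.1);
\draw[dashed] (1.2,0.25)--(1.2,1.1);
\draw[dashed] (2,0.25)--(2,1.1);
\draw[dashed] (2.8,0)--(2.8,1.1);
\draw[dashed] (1.6,0)--(1.6,-0.7);
\end{scope}
\begin{scope}[xshift=9.5cm]
\draw[thick] (0,0.25)--(2.3,0.25);
\draw[thick] (0.9,0)--(3.2,0);
\draw[dashed] (0.4,0.25)--(0.4,-0.7);
\draw[dashed] (1.2,0)--(1.2,-0.7);
\draw[dashed] (2,0.25)--(2,1.1);
\draw[dashed] (2.8,0)--(2.8,1.1);
\end{scope}
\end{tikzpicture}
\caption{A curl (left) and the two kinds of cut (center and right). Bars are solid and rungs are dashed.}
\label{fig:moves}
\end{figure}

\begin{lem}\label{lem:curl}
Let $\alpha$ be a vertical arc across a strip of $F(N)$, away from rungs and crossings. There are a network $N'$ with two more rungs than $N$ and an isotopy from $F(N')$ to $F(N)$, supported near $\alpha$, that takes the two new cocores to parallel copies of $\alpha$.
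\end{lem}

\begin{proof}
Near $\alpha$, replace the bar $X$ by the three bars at the left of Figure~\ref{fig:moves}. The left part $X_1$ of $X$ is joined by a rung to the right end of a short bar $Y$ above it. The right part $X_2$ begins between $X_1$ and $Y$, is joined by a rung to the left end of $Y$, and then descends across $X_1$. Set $\mu(X_1)=\mu(X_2)=\mu(X)$ and $\mu(Y)=\mu(X)+1$.

The three strips and two bands together form a single band. Its core runs along $X_1$, back along $Y$, and out along $X_2$. The core is unknotted, with one curl whose crossing is positive. This curl contributes a right-handed full twist to the band. Each rung contributes a left-handed half twist, since it is a positive crossing between oppositely directed sides of the band. The total twisting is zero.
\end{proof}

\begin{lem}\label{lem:cut}
Let $\alpha$ be a properly embedded arc in $F(N)$ that lies in a strip. There are a network $N'$ and an isotopy from $F(N')$ to the surface $F(N)$ cut along $\alpha$ that matches the cocores of the rungs of $N'$ bijectively with those of $N$.
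\end{lem}

\begin{proof}
Let $\alpha$ lie in the strip of $X$. We may slide its ends away from cusps, rungs, and crossings.

Suppose that both ends lie on the upper strand. Add a parallel copy of the part of $X$ between the ends, just above $X$, and transfer to it the rungs that leave this part upward. The case of two ends on the lower strand is symmetric.

Now suppose that the ends lie at $x=p$ on the upper strand and at $x=q$ on the lower strand. We treat $q<p$; the other case is its mirror image. Replace $X$ by its part with $x\le p$, slightly raised, and its part with $x\ge q$, slightly lowered. Attach to the first bar the upward rungs with $x<p$ and the downward rungs with $x<q$. Attach the remaining rungs to the second bar. No rung is obstructed.

In each case, give both new bars the label $\mu(X)$. Their strips are the two pieces into which $\alpha$ cuts the old strip.
\end{proof}

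\subsection{Realizing Twisted Graphs}

A network $N$ \dfn{realizes} a twisted graph $G$ if there is an ambient isotopy from $F(N)$ to $S(G)$ such that:
\begin{enumerate}
\item the cocore of each rung goes to a cocore of an edge;
\item each plain edge receives exactly one of these cocores; and
\item each long edge receives at least two.
\end{enumerate}
A boxed graph is to be realized by a boxed network, through an isotopy supported over $Q$. The rungs on $\partial Q$ then end at the prescribed feet. Cutting along the cocores shows that every vertex disk, other than the root of a boxed graph, corresponds to the strip of a single bar.

The next lemma lists the ways in which we will simplify a graph. Moves (M3) and (M4) are among those used by Feller, Lewark, and Lobb \cite{fll} to prove quasi-positivity, which passes to all incompressible subsurfaces. Fillability does not, and this is why we keep track of a network.

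\begin{lem}\label{lem:moves}
Let $G$ be a twisted graph with a chosen vertex $v$, or a boxed graph with root $v$. Let $G'$ be a graph of the same type, obtained from $G$ by one of the following moves. If $G'$ is realizable, then so is $G$.
\begin{itemize}
\item[(M1)] Replace a long edge of weight $2$ by a path of two plain edges.
\item[(M2)] At a vertex $r\neq v$ of valence two, replace a long edge of weight $n$ and a plain edge by a single long edge of weight $n+1$.
\item[(M3)] Delete one of two plain edges that bound a bigon face and are not incident to $v$.
\item[(M4)] Suppose that two plain edges are consecutive at some vertex and lead to distinct vertices $y,y'\neq v$. Merge $y$ and $y'$ across the face between these edges.
\item[(M5)] Suppose that $G=G'\cup G''$, where $v\in G'$ and $G'\cap G''$ is a vertex $y\neq v$. Suppose that $G''\setminus y$ lies in a disk that touches the rest of the picture only along an arc in the boundary of the disk of $y$. Suppose, finally, that every boxed graph with root $y$ obtained from $G''$ or from its mirror image in $S^2$, with the same weights, is realizable. Pass to $G'$.
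\end{itemize}
\end{lem}

\begin{proof}
Let $N'$ realize $G'$.

(M1) The network $N'$ also realizes $G$.

(M2) The surfaces $S(G)$ and $S(G')$ are the same. The new long edge carries at least two cocores. Between two consecutive ones lies the strip of a bar with just two rungs. Apply Lemma~\ref{lem:curl} between these rungs, so that the band carries at least four cocores. Slide the appropriate outermost one into the plain edge of $G$, and the others into the long edge.

(M3) Add a second rung next to the rung of the remaining edge. Both $S(G')$ and $F(N')$ are then changed by replacing a half-twisted band with two such bands side by side. We must check that this operation depends only on the surface and the cocore. Up to isotopy, there are four ways to identify a neighborhood of a cocore with the standard half-twisted band while preserving the orientation of space. They differ by half-turns about the coordinate axes. The doubled band is invariant under these half-turns, so all four give the same result.

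(M4) The surface $S(G)$ is obtained by cutting $S(G')$ along an arc in the disk of the merged vertex. This disk corresponds to a strip, so Lemma~\ref{lem:cut} applies.

(M5) Let $X$ be the bar of $y$. The disk containing $G''\setminus y$ extends the surface $S(G')$ across an arc of its boundary. Shrink this disk and carry it along the isotopy from $S(G')$ to $F(N')$. It becomes a small rectangle adjoining the upper or the lower strand of the eye of $X$. In it we see $G''$ or its mirror image, boxed with all feet on the bottom or all feet on the top. The weights are unchanged, since turning a diagram over preserves the signs of its crossings. Draw a realizing boxed network in the rectangle. Add $\mu(X)+1$ to its labels if it lies above $X$, and $\mu(X)-1$ if it lies below.
\end{proof}

\section{Links with Sparse Negative Crossings are Fillable}
\label{sec:fillable}

In this section, a twisted graph that is not boxed may have one long edge designated as \dfn{free}. Boxed graphs have no free edge. Define the \dfn{reduced weight} of an edge by
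\[
\hw(e)=\begin{cases} w(e) & \text{if $e$ is plain or free,}\\ w(e)-2 & \text{otherwise,}\end{cases}
\]
and extend it additively to paths and cycles. Paths have no repeated vertices. A graph is \dfn{admissible} if $\hw(e)\le 0$ for every long edge and $\hw(C)\ge 2$ for every cycle. Note that every closed walk has even reduced weight.

The following lemma finds a place to apply a move. The idea of working at an end of a path of least weight comes from Seb\H{o}'s proof \cite{sebo} of Seymour's theorem on $T$-joins. We take such a path with as many edges as possible, which lets us keep the inequality on cycles strict.

\begin{lem}\label{lem:vertex}
Let $G$ be admissible and let $v$ be a vertex. Suppose that $G$ has a long edge and that every long edge has $\hw<0$. Then there is a vertex $r\neq v$ with the following properties:
\begin{enumerate}
\item exactly one long edge is incident to $r$, and no plain edge is parallel to it;
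\item no plain edge joins $r$ to $v$; and
\item if $y\neq y'$ are joined to $r$ by plain edges, then every path from $y$ to $y'$ has reduced weight at least $2$.
\end{enumerate}
\end{lem}

\begin{proof}
In this proof, weight means reduced weight. Let $m\le -1$ be the least weight of a path in $G$. Among the paths of weight $m$, choose $P$ with the most edges. Every terminal segment of $P$ has weight at most $0$, since otherwise deleting it would leave a lighter path.

Let $r$ be either end of $P$. The edge of $P$ at $r$ has weight at most $0$, so it is long. Let $f$ be any other edge at $r$. Its other end is not on $P$, for then $f$ and a terminal segment would form a cycle of weight at most $1$. Hence $f$ extends $P$, and so $f$ is plain by the minimality of $m$. This proves (1), and shows that no vertex joined to $r$ by a plain edge lies on $P$.

To prove (3), let $Z$ be a path from $y$ to $y'$. Its weight is even, so suppose that $\hw(Z)\le 0$. There are three cases.

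Suppose first that $Z$ contains $r$. The part of $Z$ from $r$ to $y$ is either a plain edge or forms a cycle with a plain edge, so it has weight at least $1$. The same holds for the part from $r$ to $y'$. This is a contradiction.

Suppose next that $Z$ avoids $r$ but meets $P$. Let $p$ be the vertex of $Z\cap P$ nearest to $r$ along $P$, and let $T$ be the segment of $P$ from $p$ to $r$. The vertex $p$ cuts $Z$ into two paths. Each forms a cycle with $T$ and a plain edge at $r$. The weights of these two cycles add up to
\[
2\hw(T)+\hw(Z)+2\le 2,
\]
which contradicts admissibility.

Suppose finally that $Z$ is disjoint from $P$. For any vertex $x$ of $Z$, we may extend $P$ by the edge $ry$ and the part of $Z$ from $y$ to $x$. The new path has more edges than $P$, so its weight exceeds $m$. The part of $Z$ from $y$ to $x$ therefore has weight at least $0$. By symmetry, so does the part from $x$ to $y'$. Since $\hw(Z)\le 0$, both parts have weight $0$ for every $x$. But the first edge of $Z$ has nonzero weight. This proves (3) for both ends of $P$.

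It remains to choose an end that differs from $v$ and satisfies (2). If $v$ lies on $P$, then neither end is joined to $v$ by a plain edge, and at least one end differs from $v$. If $v$ is not on $P$, then plain edges from $v$ to both ends would complete $P$ to a cycle of weight $m+2\le 1$. So in either case one of the ends will do.
\end{proof}

\begin{prop}\label{prop:realize}
Every admissible twisted graph, boxed or not, is realizable.
\end{prop}

\begin{proof}
We use induction on the pair consisting of the number of long edges and the total number of vertices and edges, ordered lexicographically.

We begin with a boxed graph $G$ with root $v$.

\emph{Case 1: some long edge has $\hw=0$.} This edge has weight $2$, and we apply (M1). The reduced weight of a cycle does not decrease, so the new graph is admissible. It has fewer long edges.

\emph{Case 2: there are long edges, and all have $\hw<0$.} Let $r$ be given by Lemma~\ref{lem:vertex}, and let $e$ be the long edge at $r$.

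If $r$ has valence one, then $e$ lies on no cycle, and changing its weight changes $S(G)$ only by an isotopy that preserves cocores. Raise the weight until $\hw(e)=0$, and proceed as in Case 1.

If $r$ has valence two, apply (M2). No loop is created, by Lemma~\ref{lem:vertex}(1). The new long edge has $\hw\le 0$, and cycles keep their reduced weights.

Otherwise, two plain edges are consecutive at $r$. Let them lead to $y$ and $y'$, neither of which is $v$. If $y\neq y'$, apply (M4). A loop or cycle of the new graph comes either from a cycle of $G$ or from a path joining $y$ to $y'$. By Lemma~\ref{lem:vertex}(3), the new graph is loopless and admissible.

If $y=y'$, the two edges form a closed curve. Consider the side of this curve that contains the corner between them at $r$. If it contains no part of $G$, apply (M3). If it contains part of $G$, that part is attached to the rest only at $y$. This writes $G$ as a union of two smaller admissible graphs that meet at $y$. Call the one containing $v$ by the name $G'$ and the other $G''$. The inductive hypothesis applies to $G'$ and to all boxed versions of $G''$, so (M5) applies.

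\emph{Case 3: there are no long edges.} If $G$ consists of $v$ alone, the empty network realizes it. If two consecutive edges at $v$ lead to distinct vertices, apply (M4). The result is bipartite and has only plain edges, so it is admissible. We may thus assume that all edges at $v$ lead to one vertex $x$. If there are further vertices, then those lying in one complementary region of these edges are attached only at $x$, and (M5) applies. If there are none, then $G$ is realized by one horizontal bar with $\mu=0$ and one rung to each foot.

This completes the boxed case. Notice that if all feet lie on the bottom of $Q$, we may replace the bottom side by a bar with $\mu=-1$. This shrinks the disk of $v$ to a strip, and gives a network realizing the graph without its box. Every graph can be boxed in this way, so all admissible graphs without a free edge are realizable.

Now let $G$ have a free edge $e_0$, with ends $v$ and $v'$. Suppose first that $w(e_0)=0$. No edge is parallel to $e_0$, by admissibility. Contracting $e_0$ therefore gives an admissible graph $G_0$ with no free edge, and $S(G_0)=S(G)$. Box $G_0$ at the contracted vertex with all feet on the bottom, so that the edges coming from $v$ lie to the left of those coming from $v'$. Realize it, and replace the bottom side by a bar as above. A cocore of $e_0$ is then a vertical arc across the strip of this bar, between the two families of rungs. Applying Lemma~\ref{lem:curl} along this arc puts two cocores on $e_0$ and realizes $G$.

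If $w(e_0)<0$, we argue by the same induction, using Cases 1 and 2 with the chosen vertex $v$. When (M2) involves $e_0$, the new long edge is declared free. When $r$ has valence one and $e=e_0$, raising the weight leads to the situation of the previous paragraph. The free edge remains incident to $v$ throughout. In particular, it never lies in the graph $G''$ of (M5), which is covered by the boxed case.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The connected pieces of $D$ can be treated separately and their fronts placed side by side, so assume that $D$ is connected. The Seifert circles cut $S^2$ into regions, whose adjacency graph is a tree. Each region $R$ determines a connected plane graph. Its vertex disks are the components of $S^2\setminus R$, and its edges are the crossings in $R$. Make this a twisted graph $G_R$ as follows. Positive edges are plain. The edges in $R$ that belong to one negative twist region form a path, say of length $m$, and we replace this path by a long edge of weight $-m$. The Seifert circles that disappear in this way have no crossings on their other sides.

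If there is a free twist region, let $R_0$ be a region containing one of its crossings, and let the corresponding long edge of $G_{R_0}$ be free. Otherwise, choose $R_0$ arbitrarily. A cycle $C$ that contains an edge of a negative twist region contains all of it, so
\[
\hw(C)=n_+(C)-n_-(C)-2t(C).
\]
This is positive by \eqref{eq:main}, and even because the Seifert graph is bipartite. Thus every $G_R$ is admissible.

List the regions as $R_0,R_1,\dots$, so that each $R_k$ with $k\geq 1$ is adjacent to an earlier region along a Seifert circle $v_k$. Let $D_k$ be the diagram formed by the circles and crossings of $R_0,\dots,R_k$. Then $D_k$ is obtained from $D_{k-1}$ by drawing the circles and crossings of $R_k$ on the empty disk bounded by $v_k$. We claim that the link of $D_k$ is isotopic to the link of a nested network, by an isotopy that takes each vertex disk not yet drawn on to the strip of a bar.

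For $k=0$, this is Proposition~\ref{prop:realize}. For the inductive step, the disk bounded by $v_k$ has been identified with the strip of a bar $X$. The crossings of $R_k$ are attached at points on the eye of $X$. Slide these points slightly, so that they avoid the cusps and have generic $x$-coordinates. This presents $G_{R_k}$, or its mirror image with the same weights, as a boxed graph with root $v_k$. Realize it by Proposition~\ref{prop:realize}, and insert the resulting network into the eye of $X$. The realizing isotopy is supported over $Q$, so it can be performed in a thin neighborhood of the strip, leaving the rest of the link fixed. This proves the claim.

At the last step, we obtain a nested network whose front represents the link of $D$. On each surface $S(G_R)$, the orientation of $D$ and the orientation given by the Maslov potential are both boundary orientations. Adjacent regions share a circle, so the two orientations agree up to an overall reversal. We can correct such a reversal by adding $1$ to every label.

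Finally, the number of bars minus the number of rungs is $\chi(S(G_{R_0}))$ for the first network and $\chi(S(G_{R_k}))-1$ for each later one. These numbers add up to $s-c$. Lemma~\ref{lem:fill} now supplies the required filling.
\end{proof}

\section{Quasi-positive Canonical Surfaces and Fillability}
\label{sec:examples}

We close with examples on both sides of the inequality \eqref{eq:main}.

\begin{ex}
Consider a pretzel diagram in which every column has an odd number of crossings, oriented so that the strands in each column are oppositely directed. Suppose that one column has $m$ negative crossings, and that every other column has more than $m$ crossings, all positive. The link is fillable by Corollary~\ref{cor:main}(2).

For instance, three negative, five positive, and seven positive crossings give a strongly quasi-positive knot of genus one with trivial Alexander polynomial. Its signature vanishes. Nontrivial positive and almost positive knots have negative signature \cite{pt}, so this knot is neither. Tagami \cite[Section 6]{tagami} asked whether fillable, strongly quasi-positive links of this kind exist.

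If each positive column has at least $m+4$ crossings, then \eqref{eq:main} holds with no free region. Any number of such diagrams and of positive diagrams may then be glued along Seifert circles, by connected sum or by diagrammatic Murasugi sum. Each cycle of the resulting Seifert graph lies in one summand. As long as we do not glue along a circle interior to a negative column, Theorem~\ref{thm:main} shows that the result is fillable.
\end{ex}

\begin{proof}[Proof of Theorem~\ref{thm:bad}]
Let $G$ be the plane graph with vertices $u$, $z$, and $r_i,y_i,y_i'$ for $i=1,2,3$. For each $i$, it has one negative edge $ur_i$ and four positive edges
\[
r_iy_i,\qquad r_iy_i',\qquad y_iz,\qquad y_i'z,
\]
and these four positive edges bound a face. Let $D$ be the diagram obtained by drawing a disk for each vertex and a half-twisted band for each edge. It has $11$ Seifert circles and $15$ crossings, so its canonical surface $\Sigma$ has $\chi(\Sigma)=-4$.

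A cycle of $G$ is either one of the three positive squares, or passes through both $u$ and $z$ and has four positive and two negative edges. So at most a third of the edges on any cycle are negative, and $\Sigma$ is quasi-positive by Theorem~\ref{thm:qp}.

Following the strands through the $i^{\text{th}}$ square, we find a closed component $U_i$. It runs along the inner corner of $r_i$, the outer side of $y_i$, the inner corner of $z$, and the outer side of $y_i'$. It has no self-crossings and does not cross $U_j$ for $j\ne i$. Erasing the three components $U_i$ leaves two Seifert circles joined by three negative crossings, which is the left-handed trefoil $K$. Each $U_i$ meets $K$ in four positive crossings, so $\operatorname{lk}(U_i,K)=2$.

A Legendrian unknot has $tb\le -1$, and a Legendrian left-handed trefoil has $tb\le -6$ \cite{etnyre-honda}. The Thurston-Bennequin number of a link is the sum of those of its components plus twice the sum of the pairwise linking numbers. Hence every Legendrian representative $\leg$ of our link satisfies
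\[
tb(\leg)\le -6-3+2(2+2+2)=3.
\]

Suppose that $\leg$ had a filling $L$. Since the normal and tangent bundles of a Lagrangian surface are isomorphic, $tb(\leg)=-\chi(L)$ \cite{chantraine}. Being exact, $L$ has no closed components, so Theorem~\ref{thm:qp} gives $\chi(L)\le\chi(\Sigma)=-4$. Then $tb(\leg)\ge 4$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bst}
F.~Bourgeois, J.~Sabloff, and L.~Traynor, \emph{Lagrangian cobordisms via generating families: construction and geography}, Algebr. Geom. Topol. \textbf{15} (2015), 2439--2477.

\bibitem{chantraine}
B.~Chantraine, \emph{Lagrangian concordance of Legendrian knots}, Algebr. Geom. Topol. \textbf{10} (2010), 63--85.

\bibitem{cns}
C.~Cornwell, L.~Ng, and S.~Sivek, \emph{Obstructions to Lagrangian concordance}, Algebr. Geom. Topol. \textbf{16} (2016), 797--824.

\bibitem{rizell}
G.~Dimitroglou Rizell, \emph{Legendrian ambient surgery and Legendrian contact homology}, J. Symplectic Geom. \textbf{14} (2016), 811--901.

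\bibitem{ehk}
T.~Ekholm, K.~Honda, and T.~K\'alm\'an, \emph{Legendrian knots and exact Lagrangian cobordisms}, J. Eur. Math. Soc. \textbf{18} (2016), 2627--2689.

\bibitem{etnyre}
J.~Etnyre, \emph{Legendrian and transversal knots}, Handbook of knot theory, Elsevier, Amsterdam, 2005, pp.~105--185.

\bibitem{etnyre-honda}
J.~Etnyre and K.~Honda, \emph{Knots and contact geometry I: torus knots and the figure eight knot}, J. Symplectic Geom. \textbf{1} (2001), 63--120.

\bibitem{fll}
P.~Feller, L.~Lewark, and A.~Lobb, \emph{Almost positive links are strongly quasipositive}, Math. Ann. \textbf{385} (2023), 481--510; arXiv:1809.06692.

\bibitem{hs}
K.~Hayden and J.~Sabloff, \emph{Positive knots and Lagrangian fillability}, Proc. Amer. Math. Soc. \textbf{143} (2015), 1813--1821.

\bibitem{hughes-ma}
J.~Hughes and J.~Ma, \emph{Exact Lagrangian fillability of 3-braid closures}, arXiv:2507.16747, 2025.

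\bibitem{kalman}
T.~K\'alm\'an, \emph{Maximal Thurston-Bennequin number of $+$adequate links}, Proc. Amer. Math. Soc. \textbf{136} (2008), 2969--2977.

\bibitem{ng}
L.~Ng, \emph{A Legendrian Thurston-Bennequin bound from Khovanov homology}, Algebr. Geom. Topol. \textbf{5} (2005), 1637--1653.

\bibitem{pt}
J.~Przytycki and K.~Taniyama, \emph{Almost positive links have negative signature}, J. Knot Theory Ramifications \textbf{19} (2010), 187--289.

\bibitem{rudolph}
L.~Rudolph, \emph{Quasipositivity as an obstruction to sliceness}, Bull. Amer. Math. Soc. (N.S.) \textbf{29} (1993), 51--59.

\bibitem{sebo}
A.~Seb\H{o}, \emph{A quick proof of Seymour's theorem on $t$-joins}, Discrete Math. \textbf{64} (1987), 101--103.

\bibitem{tagami}
K.~Tagami, \emph{On the Lagrangian fillability of almost positive links}, arXiv:1709.08834, 2017.

\end{thebibliography}

\end{document}
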